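\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\one}{\mathbf 1}

\title[Uniform strong Szeg\H{o} asymptotics]
{Hardy--Szeg\H{o} Point Processes: Uniform Strong Szeg\H{o} Asymptotics and Extreme Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_a(L)$ count the Hardy--Szeg\H{o} zeros in $[0,L]\times[1,a]$. Ai, Fang and Hou proved a strong Szeg\H{o} expansion of $\log\E e^{\theta N_a(L)}$ with an $o(1)$ remainder for bounded $\theta$. We determine this remainder asymptotically, uniformly over all real $\theta$. It is given by one explicit Fredholm determinant, evaluated at $(a-1)|e^\theta-1|/L$. In particular, it has exact order $L^{-2}$ for fixed $\theta\ne0$, and it tends to zero precisely when $e^\theta=o(L)$. We deduce that the usual precise large deviation formula holds until the count reaches $L\log L/(4\pi)$, where a new factor appears, and we obtain second-order logarithmic asymptotics for all larger counts. For windows of infinite height we show that the first correction to the logarithm of the void probability is $\log^3L/(6\pi^2)$, which had been left open. The proofs rest on an exact formula for operator-valued Wiener--Hopf determinants.
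\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent\textbf{The model and the strong Szeg\H{o} expansion.}
By a theorem of Peres and Vir\'ag \cite{PV}, the zeros of the Gaussian power series with independent standard complex coefficients are determinantal. Transported to the upper half-plane $\mathbb H$, they form the Hardy--Szeg\H{o} process, whose kernel with respect to area measure is
\[
K_{\mathbb H}(z,w)=-\frac1{\pi(z-\overline w)^2}
=\frac1\pi\int_0^\infty\xi e^{i\xi(z-\overline w)}\dd\xi .
\]
For $a>1$, let $N_a(L)$ be the number of its points in $[0,L]\times[1,a]$. Put
\[
r(\xi):=e^{-2\xi}-e^{-2a\xi},\qquad
\Lambda_a(\theta):=\frac1{2\pi}\int_0^\infty\log\bigl(1+(e^\theta-1)r(\xi)\bigr)\dd\xi ,
\]
and let $J_a$ be the Legendre transform of $\Lambda_a$. Ai, Fang and Hou \cite{AFH1} proved that $N_a(L)/L$ obeys a large deviations principle with rate $J_a$. They also found a holomorphic function $\mathcal C_a$ on $S_\pi:=\{|\operatorname{Im}\theta|<\pi\}$ for which the remainder defined by
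\begin{equation}\label{eq:R}
\log\E e^{\theta N_a(L)}=L\Lambda_a(\theta)+\mathcal C_a(\theta)-\mathcal R_{a,L}(\theta)
\end{equation}
tends to zero locally uniformly on $S_\pi$. Chen \cite{Chen} extended this to the endpoint $\theta=-\infty$, where the expectation is the void probability. The bound $\mathcal R_{a,L}=O(a/L)$ on compact subsets of $S_\pi$, for $L\ge a\ge2$, was obtained in \cite{AFH2}.

\medskip
\noindent\textbf{Tilts that grow with the window.}
In these results $e^\theta$ stays bounded, so they describe counts of order at most $L$. We ask how large $\mathcal R_{a,L}$ really is, for which $\theta$ it is negligible, and what replaces it beyond that range. The answers depend on $\theta$ and $L$ through the second of the two parameters
\[
t:=e^\theta-1,\qquad s:=\frac{(a-1)t}{L}.
\]
These letters keep this meaning throughout. Constants $c,C,L_0$, and implied constants, may depend on $a$ and on the parameter $\varepsilon$ below, but on nothing else.

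\subsection{Main results}

With $\Li$ the principal dilogarithm, define
\[
\beta(x):=\frac1{2\pi}\int_0^\infty\frac{u}{1+iu}
\exp\Bigl(\frac{\Li(1+iu)}{\pi i}-xu\Bigr)\dd u,\qquad x>0 .
\]
For $s>0$ let $\mathcal B_s$ be the operator on $L^2(0,\infty)$ with kernel $\beta(x+x'+\frac1{2s})$, and set
\[
\mathcal F(s):=-\log\det(1-\mathcal B_s^*\mathcal B_s),\qquad \mathcal F(0):=0 .
\]
This function does not depend on $a$. It describes the remainder on the whole real line.

\begin{theorem}[Uniform strong Szeg\H{o} expansion]\label{thm:main}
Let $a>1$. For $L\ge L_0$, uniformly in $\theta\in[-\infty,\infty)$,
\[
\log\E e^{\theta N_a(L)}=L\Lambda_a(\theta)+\mathcal C_a(\theta)
-\Bigl(1+O\Bigl(\frac1{\log L}\Bigr)\Bigr)\,
\mathcal F\Bigl(\frac{(a-1)|e^\theta-1|}{L}\Bigr).
\]
The function $\mathcal F$ is finite, positive, continuous and nondecreasing on $(0,\infty)$, and
\begin{align}
\mathcal F(s)&=\frac{s^2}{6\pi^2}\Bigl(1+O\Bigl(s\log\frac1s\Bigr)\Bigr),&&s\to0,\label{eq:F0}\\
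\mathcal F(s)&=\frac{(\log s+\log\log s)^3}{12\pi^2}+O(\log^2s),&&s\to\infty.\label{eq:Finf}
\end{align}
In particular, for real $\theta_L$, we have $\mathcal R_{a,L}(\theta_L)\to0$ if and only if $e^{\theta_L}=o(L)$.
\end{theorem}

The next theorem gives sharper errors up to the crossover scale $e^\theta\asymp L$ and slightly beyond. Its first part covers complex tilts, and so contains the expansion of \cite{AFH1} with the optimal rate.

\begin{theorem}[Sharp remainder]\label{thm:sharp}
Let $a>1$.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $\varepsilon>0$ there is $s_0>0$ such that, if $L\ge1$, $0<|s|\le s_0$, and either $|\operatorname{Im}\theta|\le\pi-\varepsilon$ or $\theta=-\infty$, then
\[
\mathcal R_{a,L}(\theta)=\frac{(a-1)^2(e^\theta-1)^2}{6\pi^2L^2}
\Bigl(1+O\Bigl(|s|\log\frac1{|s|}+\frac1{L^2}\Bigr)\Bigr).
\]
\item If $L\ge L_0$, $t\ge1$ and $s\le L^{1/50}$, then
\[
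|\mathcal R_{a,L}(\theta)-\mathcal F(s)|\le CL^{-1/20}\min\{1,s^2\}.
\]
\end{enumerate}
\end{theorem}

For very large $\theta$, the terms $\mathcal C_a$ and $\mathcal R_{a,L}$ nearly cancel. We therefore estimate their difference directly.

\begin{theorem}[Large tilts]\label{thm:large}
Let $a>1$. For all $L\ge1$ and $\theta\ge1$,
\[
\log\E e^{\theta N_a(L)}=L\Lambda_a(\theta)+\Gamma_L(\theta)+O(\theta^2),
\]
where
\[
\Gamma_L(\theta):=\frac{(\theta+\log\theta)^3-(\theta+\log\theta-\log L)_+^3}{12\pi^2}.
\]
Consequently $\mathcal C_a(\theta)=(\theta+\log\theta)^3/(12\pi^2)+O(\theta^2)$ for $\theta\ge1$.
\end{theorem}

These estimates reach arbitrarily large counts. For an integer $n\ge L$, define $\theta_n$ by $\Lambda_a'(\theta_n)=n/L$, and put $s_n:=(a-1)(e^{\theta_n}-1)/L$.

\begin{theorem}[Point probabilities]\label{thm:prob}
Let $a>1$.
\begin{enumerate}[label=\rm(\roman*)]
\item As $L\to\infty$, uniformly for $L\le n\le\frac{61}{60}\cdot\frac{L\log L}{4\pi}$,
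\[
\PP\{N_a(L)=n\}=
\frac{\exp\{-LJ_a(n/L)+\mathcal C_a(\theta_n)-\mathcal F(s_n)\}}
{\sqrt{2\pi L\Lambda_a''(\theta_n)}}\,(1+o(1)).
\]
If $4\pi n/L-\log L\to x\in[-\infty,\infty)$, then $s_n\to(a-1)e^x$.
\item For $L\ge L_0$ and every $n\ge L$,
\[
\log\PP\{N_a(L)=n\}=-LJ_a(n/L)-\tfrac12\log L+\Gamma_L(4\pi n/L)+O(n^2/L^2).
\]
\end{enumerate}
\end{theorem}

Finally, let $N_\infty(L)$ count the points in $[0,L]\times[1,\infty)$, and let $\Lambda_\infty(\theta):=-\Li(1-e^\theta)/(4\pi)$. It is shown in \cite{AFH2} that $\log\PP\{N_\infty(L)=0\}+\pi L/24$ is $o(L)$ and grows faster than $\log L$. Its asymptotic size is left open there.

\begin{theorem}[Half-line windows]\label{thm:void}
Let $L\ge3$, $\theta\in[-\infty,-1]$ and $m:=\min\{|\theta|,\log L\}$. Then
\[
\log\E e^{\theta N_\infty(L)}=L\Lambda_\infty(\theta)
+\frac{m^2}{2\pi^2}\Bigl(\log\frac Lm-\frac{2m}3\Bigr)+O(m^2).
\]
In particular,
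\[
\log\PP\{N_\infty(L)=0\}=-\frac{\pi L}{24}+\frac{\log^3L}{6\pi^2}
-\frac{\log^2L\,\log\log L}{2\pi^2}+O(\log^2L).
\]
\end{theorem}

\begin{remark}
By dilation invariance, a window $[0,L]\times[y_0,y_1]$ is covered by taking $a=y_1/y_0$ and replacing $L$ with $L/y_0$. The crossover parameter becomes $(y_1-y_0)(e^\theta-1)/L$.
\end{remark}

\begin{remark}
We do not identify the $O(\theta^2)$ and $O(m^2)$ terms. In particular, beyond the range of Theorem~\ref{thm:prob}(i) we estimate the logarithm of the probability and do not obtain a multiplicative equivalent. The exponents in Theorem~\ref{thm:sharp}(ii) are not optimized.
\end{remark}

\subsection{\texorpdfstring{An example: $a=2$}{An example: a=2}}

Here $J_2(0)=\pi/72$ by \cite{AFH1}, and Theorem~\ref{thm:sharp}(i) gives
\[
\log\PP\{N_2(L)=0\}=-\frac{\pi L}{72}+\mathcal C_2(-\infty)-\frac1{6\pi^2L^2}
+O\Bigl(\frac{\log L}{L^3}\Bigr).
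\]
At the other extreme, when $n=L(\log L+x)/(4\pi)+o(L)$, the usual saddle-point formula for $\PP\{N_2(L)=n\}$ is too large by the factor $e^{\mathcal F(e^x)}>1$.

\subsection{Background, related work, and proof strategy}

Besides \cite{AFH1}, the closest papers are the following. Gaussian fluctuations of the window counts are treated in \cite{AGZ}. Sharp point probabilities are obtained by Chen \cite{Chen} for $n=o(L)$ and, according to the account in \cite{AFH2}, by Zhou \cite{Zhou} through tilting and a local limit theorem. We use the same passage from moment generating functions to probabilities. The paper \cite{AFH2} proves a Fisher--Hartwig expansion for $N_\infty(L)$ with $\theta$ in compact sets, and treats upper heights growing with $L$. For disks, where rotation invariance diagonalizes the problem, precise deviations and overcrowding are studied in \cite{FL,Kr,MW}. Growing tilts for the sine process are considered in \cite{BDIK}.

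Our starting point is an operator-valued identity of Geronimo--Case--Borodin--Okounkov type \cite{GC,BO}. Block, continuous and model-space versions are in \cite{BW}, \cite{BC} and \cite{Bo}. The idea of deriving such identities from Jacobi's theorem on minors is due to B\"ottcher; see \cite{BoW}. We use a form that needs no factorization of the symbol. It expresses $\mathcal R_{a,L}$ through the angles between two half-strips, in the spirit of the prediction theory of Helson and Szeg\H{o} \cite{HS}.

The main work is to estimate these angles when the symbol is badly conditioned. For moderate $s$ we use a contour integral and variational bounds. For large tilts we compare with a scalar Wiener--Hopf operator. That comparison goes back to \cite{AFH1}, where the discrepancy is bounded in trace norm. We choose a non-symmetric comparison operator for which the discrepancy has exponentially decaying singular values. For the half-line, squaring the frequency variable reduces the problem to a scalar Hankel operator.

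\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:exact} proves the exact formula, and Section~\ref{sec:cross} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:large} proves Theorems~\ref{thm:large} and~\ref{thm:main}. Sections~\ref{sec:prob} and~\ref{sec:void} treat point probabilities and half-line windows.

\section{An exact formula for the remainder}\label{sec:exact}

This section writes $\mathcal C_a$ and $\mathcal R_{a,L}$ as Fredholm determinants. We denote the trace and Hilbert--Schmidt classes by $\mathcal S_1,\mathcal S_2$ and their norms by $\|\cdot\|_1,\|\cdot\|_2$; see \cite{Simon} for their standard properties. Inner products are linear in the second argument, and $\widehat f(\xi)=\int e^{-ix\xi}f(x)\dd x$.

\subsection{Operator-valued Wiener--Hopf determinants}

Let $\mathcal H$ be a separable Hilbert space, and let $P_J$ be multiplication by $\one_J(x)$ on $L^2(\R;\mathcal H)$. Call a bounded self-adjoint Fourier multiplier $K$ \emph{admissible} if $1+K$ is positive and invertible and its symbol $k$ lies in $L^1(\R;\mathcal S_1)\cap W^{1,2}(\R;\mathcal S_2)$. Then $P_JKP_J\in\mathcal S_1$ for bounded $J$, and
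\[
\|[P_{(0,\infty)},K]\|_2^2=\int_\R|x|\,\|\check k(x)\|_2^2\dd x<\infty .
\]
For $L\ge0$ set
\begin{gather*}
Z(L):=\det(1+P_{[0,L]}KP_{[0,L]}),\qquad
\Lambda(K):=\frac1{2\pi}\int_\R\tr\log(1+k(\xi))\dd\xi,\\
P_-:=P_{(-\infty,0)},\qquad P_+:=P_{(L,\infty)},\qquad G:=(1+K)^{-1}.
\end{gather*}
Let $A_\pm$ be the compression of $G$ to the range of $P_\pm$, and put
\[
H_L:=A_+^{-1/2}P_+GP_-A_-^{-1/2},\qquad D_L:=\det(1-H_L^*H_L).
\]

\begin{proposition}\label{prop:exact}
Let $K$ be admissible. Then $H_L\in\mathcal S_2$, $D_L\to1$ as $L\to\infty$, and
\begin{equation}\label{eq:exact}
\log Z(L)=L\Lambda(K)-\log D_0+\log D_L .
\end{equation}
Moreover, with the infimum taken over $f$ vanishing on $[0,L]$ with $P_+f\ne0$,
\begin{equation}\label{eq:gap}
1-\|H_L\|^2=\inf\frac{\langle f,Gf\rangle}{\langle P_+f,GP_+f\rangle}
\ge\frac1{\|G\|\,\|G^{-1}\|}.
\end{equation}
\end{proposition}

\begin{proof}
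We have
\begin{equation}\label{eq:comm}
P_+GP_-=-P_+G[P_{(0,\infty)},K]GP_- .
\end{equation}
Hence $H_L\in\mathcal S_2$, and $\|H_L\|_2\to0$ because $P_+\to0$ strongly. Minimizing $\langle f,Gf\rangle$ over $P_-f$ gives $\langle g,(1-H_LH_L^*)g\rangle$ with $g=A_+^{1/2}P_+f$. This proves \eqref{eq:gap}.

Next we show that $\Delta(L):=\log Z(L)-L\Lambda(K)$ is bounded, by the standard trace estimate of \cite{Widom,LS}. Let $P=P_{[0,L]}$, $S=1+K$, and $R_v=(PSP+v)^{-1}$ on the range of $P$. The integral formula for the logarithm and block inversion give
\begin{align*}
\Delta(L)&=\int_0^\infty\tr\bigl(P(S+v)^{-1}P-R_v\bigr)\dd v\\
&=\int_0^\infty\tr\bigl(R_vPKP^\perp(S+v)^{-1}P^\perp KPR_v\bigr)\dd v .
\end{align*}
This lies between $0$ and $\frac12\|G\|^2\|P^\perp KP\|_2^2$, and $\|P^\perp KP\|_2\le2\|[P_{(0,\infty)},K]\|_2$.

For $R>0$, let $K^R$ be the compression of $K$ to $[-R,L+R]$, extended by zero, and define $G^R,A_\pm^R,H_L^R$ from $K^R$ as above. Jacobi's identity states that $\det(QBQ)=\det B\,\det(Q^\perp B^{-1}Q^\perp)$ for an invertible $B\in1+\mathcal S_1$ and an orthogonal projection $Q$. Apply it to $B=1+K^R$ with $Q^\perp$ equal to $P_-$, $P_+$ and $P_-+P_+$. By translation invariance,
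\[
\frac{Z(L)Z(L+2R)}{Z(L+R)^2}
=\frac{\det\bigl((P_-+P_+)G^R(P_-+P_+)\bigr)}{\det A_-^R\,\det A_+^R}
=\det\bigl(1-(H_L^R)^*H_L^R\bigr).
\]
As $R\to\infty$, the uniformly bounded self-adjoint operators $G^R$ and $(A_\pm^R)^{-1/2}$ converge strongly to $G$ and $A_\pm^{-1/2}$. Also $[P_{(0,\infty)},K^R]\to[P_{(0,\infty)},K]$ in $\mathcal S_2$. By \eqref{eq:comm}, $H_L^R\to H_L$ in $\mathcal S_2$, and therefore
\[
\Delta(L)+\Delta(L+2R)-2\Delta(L+R)\to\log D_L .
\]
For $L=0$ this says $2\Delta(R)=\Delta(2R)-\log D_0+o(1)$. Since $\Delta$ is bounded, taking upper and lower limits gives $\Delta(R)\to-\log D_0$. The display for general $L$ now gives \eqref{eq:exact}.
\end{proof}

\subsection{The Hardy--Szeg\H{o} symbol}

Take $\mathcal H=L^2(1,a)$, and let $K_a$ have kernel $K_{\mathbb H}$ on $\R\times[1,a]$. Its symbol is
\[
k_a(\xi)=2\xi_+\,|w_\xi\rangle\langle w_\xi|,\qquad w_\xi(y):=e^{-\xi y}.
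\]
For $\xi>0$ this has rank one and eigenvalue $r(\xi)$. Thus $0\le K_a\le\rho:=\max r<1$, and $tK_a$ is admissible for $t\ge-1$. By \cite[Section~2]{AFH1},
\[
\E e^{\theta N_a(L)}=\det(1+tP_{[0,L]}K_aP_{[0,L]}).
\]
Proposition~\ref{prop:exact} therefore gives, for $\theta\in[-\infty,\infty)$,
\[
\mathcal C_a(\theta)=-\log D_0,\qquad \mathcal R_{a,L}(\theta)=-\log D_L\ge0 .
\]

For complex $t\notin(-\infty,-1/\rho]$, define $G=(1+tK_a)^{-1}$ and $A_\pm$ in the same way. With $Y_\pm:=K_a^{1/2}(1-P_\pm)K_a^{1/2}$, which has spectrum in $[0,\rho]$, the Woodbury identity gives
\begin{equation}\label{eq:wood}
A_\pm^{-1}=1+tP_\pm K_a^{1/2}(1+tY_\pm)^{-1}K_a^{1/2}P_\pm .
\end{equation}
By \eqref{eq:comm} and analytic continuation from real $\theta$,
\begin{equation}\label{eq:complex}
e^{-\mathcal R_{a,L}(\theta)}=\det\bigl(1-A_+^{-1}P_+GP_-A_-^{-1}P_-GP_+\bigr),
\qquad\theta\in S_\pi .
\end{equation}

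\section{The remainder up to the crossover scale}\label{sec:cross}

This section proves Theorem~\ref{thm:sharp}. Throughout, $L\ge1$, and $\theta$ is as in part (i) of that theorem, without the restriction on $s$. Since $1+t\lambda=(1-\lambda)+\lambda e^\theta$,
\begin{equation}\label{eq:sector}
|1+t\lambda|\ge c(1+|t|\lambda),\qquad0\le\lambda\le\rho .
\end{equation}

\subsection{A contour representation}

For a small $\kappa>0$, let $\gamma$ be the contour
\[
\xi=u+i\kappa\nu,\qquad u>0,\quad\nu:=\min\{u,1\}.
\]
We have $r(u)\asymp\nu e^{-2u}$, and $|r'|\le Ce^{-2u}$ between $\gamma$ and the real axis. So $r(\xi)=r(u)(1+O(\kappa))$ in that region. By \eqref{eq:sector}, we may fix $\kappa$ so that $|1+tr(\xi)|\ge c$ there.

Set $\varphi_\xi(x):=e^{i\xi(x-L)}\one_{\{x>L\}}$ and $p_\xi:=\varphi_\xi\otimes w_\xi$. Let $q_\xi$ be the image of $p_\xi$ under the antiunitary reflection $f(x,y)\mapsto\overline{f(L-x,y)}$. The symbol of $G$ is $1-tk_a/(1+tr)$, so Cauchy's theorem gives
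\begin{equation}\label{eq:contour}
P_+GP_-=\int_\gamma c_t(\xi)\,|p_\xi\rangle\langle q_\xi|\,|\mathrm d\xi|,
\qquad c_t:=\frac{t\,c^\circ}{1+tr},\quad
c^\circ(\xi):=-\frac{\xi e^{iL\xi}}\pi\frac{\mathrm d\xi}{|\mathrm d\xi|}.
\end{equation}
Put $\mu(\xi):=e^{-u}\bigl((1+L\nu)/\nu\bigr)^{1/2}$. Then $\|p_\xi\|\le C\mu(\xi)$, and
\begin{gather}
|c_t|\le C|t|\,|c^\circ|,\qquad|c_t-tc^\circ|\le C|s|L\nu\,|t|\,|c^\circ|,\label{eq:c}\\
|t|\int_\gamma|c^\circ|\,(1+L\nu)^j\mu^2\,|\mathrm d\xi|\le C|s|,\qquad0\le j\le4.\label{eq:int}
\end{gather}
The last bound follows from $|c^\circ|\le Cue^{-\kappa L\nu}$. Write $\omega(x):=x\log(2+1/x)$.

\begin{lemma}\label{lem:half}
Let $\xi,\eta\in\gamma$, and let $w,w'\in\mathcal H$ satisfy $\|w\|\le e^{-\operatorname{Re}\xi}$ and $\|w'\|\le e^{-\operatorname{Re}\eta}$. Then
\[
\bigl|\langle\varphi_\xi\otimes w,(A_+^{-1}-1)(\varphi_\eta\otimes w')\rangle\bigr|
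\le C\omega(|s|)\,\mu(\xi)\mu(\eta).
\]
\end{lemma}

\begin{proof}
Let $V:=|t|^{1/2}(1+|t|Y_+)^{-1/2}K_a^{1/2}$ and $p:=\varphi_\xi\otimes w$. By \eqref{eq:wood} and \eqref{eq:sector}, it suffices to bound $\|Vp\|^2$ by $C\omega(|s|)\mu(\xi)^2$. Since $V(1-P_+)V^*\le1$, every $f$ supported in $\{x<L\}$ satisfies
\[
\|Vp\|\le\|f\|+|t|^{1/2}\|K_a^{1/2}(p+f)\| .
\]
If $u\ge1$, take $f=0$. If $u<1$, take $f=e^{(x-L)/\ell}\one_{\{x<L\}}\otimes w$ with $\ell:=\min\{|t|,1/u\}$. Then $\|f\|^2\le|t|\,\|w\|^2$, and the Fourier transform of $p+f$ at $\lambda$ has norm at most
\[
\frac{C\ell^{-1}\|w\|}{(|\lambda|+u)(|\lambda|+\ell^{-1})}.
\]
As $\|k_a(\lambda)\|\le C|\lambda|$, we get $\|K_a^{1/2}(p+f)\|^2\le C\|w\|^2\log(2+1/(\ell u))$. In both cases $\|Vp\|^2\le C\|w\|^2\omega(|t|\nu)/\nu$. Finally, $\omega(x)$ increases and $\omega(x)/x$ decreases, so $\omega(|t|\nu)\le C(1+L\nu)\,\omega(|s|)$.
\end{proof}

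Choose a measurable square root $d_t$ of $c_t$, and let $M$ be the operator on $L^2(\gamma,|\mathrm d\xi|)$ with kernel
\[
M(\xi,\eta):=\overline{d_{\bar t}(\xi)}\,\langle p_\xi,A_+^{-1}p_\eta\rangle\,d_t(\eta).
\]
Write $M^\top$ for its transpose.

\begin{lemma}\label{lem:M}
We have $e^{-\mathcal R_{a,L}}=\det(1-MM^\top)$ and $\|M\|_2\le C|s|(1+|s|)$. For real $t$, the operator $M$ is positive, and $MM^\top$ has the same nonzero spectrum as $H_L^*H_L$.
\end{lemma}

\begin{proof}
Define Hilbert--Schmidt operators by $\mathcal P_tf:=\int_\gamma d_tf\,p_\xi\,|\mathrm d\xi|$ and $\mathcal Q_tf:=\int_\gamma\overline{d_t}f\,q_\xi\,|\mathrm d\xi|$. By \eqref{eq:contour}, $P_+GP_-=\mathcal P_t\mathcal Q_t^*$ and $P_-GP_+=\mathcal Q_{\bar t}\mathcal P_{\bar t}^*$. The reflection commutes with $K_a$ and exchanges $P_+$ with $P_-$. Hence $\langle q_\xi,A_-^{-1}q_\eta\rangle=\langle p_\eta,A_+^{-1}p_\xi\rangle$, and so
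\[
\mathcal P_{\bar t}^*A_+^{-1}\mathcal P_t=M,\qquad
\mathcal Q_t^*A_-^{-1}\mathcal Q_{\bar t}=M^\top .
\]
The determinant and spectral statements follow by cyclic permutation in \eqref{eq:complex}. The norm bound follows from Lemma~\ref{lem:half}, \eqref{eq:c} and \eqref{eq:int}.
\end{proof}

\subsection{Below the crossover}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\rm(i)]
For small $s_0$, Lemma~\ref{lem:M} gives $\mathcal R_{a,L}=\tr(MM^\top)+O(|s|^4)$. The branch of the logarithm is the correct one because the permitted values of $e^\theta$ form a set that is star-shaped about $1$. Now
\[
\tr(MM^\top)=\iint\overline{c_{\bar t}(\xi)}\,c_t(\eta)\,
\langle p_\xi,A_+^{-1}p_\eta\rangle^2\,|\mathrm d\xi|\,|\mathrm d\eta| .
\]
Replace $A_+^{-1}$ by $1$, $c_t$ by $tc^\circ$, and $c_{\bar t}$ by $\bar tc^\circ$. By Lemma~\ref{lem:half}, \eqref{eq:c} and \eqref{eq:int}, the error is $O(|s|^2\omega(|s|))$. The same contour shift gives $P_+K_aP_-=-\int_\gamma c^\circ|p_\xi\rangle\langle q_\xi|\,|\mathrm d\xi|$. So the new integral equals
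\begin{align*}
t^2\|P_+K_aP_-\|_2^2
&=\frac{t^2}{\pi^2}\int_L^\infty\!\iint_{[1,a]^2}
\frac{(x-L)\dd y\dd y'}{(x^2+(y+y')^2)^2}\dd x\\
&=\frac{s^2}{6\pi^2}\bigl(1+O(L^{-2})\bigr).\qedhere
\end{align*}
\end{proof}

\subsection{The crossover function}

For the rest of this section $t\ge1$. We start by bounding $\|H_L\|$ away from one.

\begin{lemma}\label{lem:gap}
We have $1-\|H_L\|^2\ge c/(1+s)$.
\end{lemma}

\begin{proof}
Choose real $C/L$-Lipschitz functions $\chi_1,\chi_2$ of $x$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ for $x\le0$ and $\chi_1=1$ for $x\ge L$. The operator $\sum_j\chi_jK_a\chi_j-K_a$ has kernel
\[
-\tfrac12\sum_j(\chi_j(x)-\chi_j(x'))^2K_{\mathbb H}(z,z')
=O\bigl(\min\{L^{-2},|x-x'|^{-2}\}\bigr).
\]
By Schur's test its norm is $O(1/L)$. Hence $\chi_1G^{-1}\chi_1\le G^{-1}+Cs\le C(1+s)G^{-1}$. Taking the adjoint of $G^{-1/2}\chi_1G^{1/2}$ gives $\chi_1G\chi_1\le C(1+s)G$. Now use \eqref{eq:gap}, in which $P_+f=\chi_1f$.
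\end{proof}

At low frequencies $1+tr(\lambda)$ is close to $\sigma(\lambda):=1+\tau\lambda_+$, where $\tau:=2(a-1)t=2sL$. Define
\[
h(\zeta):=\exp\frac{\Li(1+\tau\zeta)}{2\pi i},\qquad\zeta\in\mathbb H .
\]
The harmonic function $\log|h|^2=\pi^{-1}\operatorname{Im}\Li(1+\tau\zeta)$ has boundary values $\log\sigma$ and sublinear growth. It is therefore the Poisson integral of $\log\sigma$. In particular,
\begin{equation}\label{eq:h}
1\le|h(\zeta)|^2\le\sqrt2\,|\tau\zeta+i| .
\end{equation}

\begin{lemma}\label{lem:gram}
Let $\xi,\eta\in\gamma$ have real parts $u,u'\le1$. Then
\begin{multline*}
\Bigl|\langle p_\xi,A_+^{-1}p_\eta\rangle
-(a-1)\frac{\overline{h(\xi)}h(\eta)}{i(\overline\xi-\eta)}\Bigr|\\
\le CL^{-1/4}(1+s)^{3/2}(1+Lu)(1+Lu')\mu(\xi)\mu(\eta).
\end{multline*}
\end{lemma}

\begin{proof}
Translate $x$ so that $P_+$ projects onto $\{x>0\}$. Then $\widehat\varphi_\eta(\lambda)=1/(i(\lambda-\eta))$. Let $\mathbf e\in\mathcal H$ be the constant positive unit vector. By Lemma~\ref{lem:half} and \eqref{eq:h},
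\begin{equation}\label{eq:apriori}
\|A_+^{-1/2}(\varphi_\xi\otimes w)\|^2\le C(1+s)\mu(\xi)^2\|w\|^2,
\qquad\frac{|h(\xi)|^2}{u}\le C(1+s)\mu(\xi)^2 .
\end{equation}
Since $\|w_\xi-\sqrt{a-1}\,\mathbf e\|\le Cu$, we may replace $p_\xi$ by $\sqrt{a-1}\,\varphi_\xi\otimes\mathbf e$, and likewise $p_\eta$, within the stated error.

Put $\ell:=\sqrt L$ and $b(\lambda):=(1+i\ell\lambda)^{-1}$. Define $v$ and $f$ by
\[
\widehat v:=h(\eta)\,b\,\overline h\,\widehat\varphi_\eta\,\mathbf e,\qquad
\widehat f:=h(\eta)\,h^{-1}\widehat\varphi_\eta\,\mathbf e .
\]
By \eqref{eq:h}, $\widehat v$ lies in the Hardy space of the lower half-plane, and $\widehat f-\widehat\varphi_\eta\mathbf e$ lies in that of the upper half-plane. So $P_+v=v$ and $P_+f=\varphi_\eta\otimes\mathbf e$. Since $P_+A_+^{-1}P_+\le G^{-1}$,
\begin{align*}
\|A_+^{1/2}v-A_+^{-1/2}P_+f\|^2
&\le\langle v,Gv\rangle-2\operatorname{Re}\langle v,f\rangle+\langle f,G^{-1}f\rangle\\
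&=\frac{|h(\eta)|^2}{2\pi}\int_\R
\frac{|b|^2\sigma g_1-2\operatorname{Re}b+g_2/\sigma}{|\lambda-\eta|^2}\dd\lambda ,
\end{align*}
where $g_1:=\langle\mathbf e,(1+tk_a)^{-1}\mathbf e\rangle$ and $g_2:=\langle\mathbf e,(1+tk_a)\mathbf e\rangle$.

We have $g_2\le\sigma$ because $|\langle\mathbf e,w_\lambda\rangle|^2\le a-1$ for $\lambda>0$. For $0<\lambda\le1$, the angle between $\mathbf e$ and $w_\lambda$ is $O(\lambda)$. Hence $g_1\le(1+tr)^{-1}+C\lambda^2$ there, and also $\sigma/(1+tr)\le1+C\lambda$. For all other $\lambda$ we use $g_1\le1$. Together these bounds give $\sigma g_1\le1+C(|\lambda|+t\lambda^2)$ on $\R$.

The numerator above is therefore at most $|1-b|^2+C|b|^2(|\lambda|+t\lambda^2)$. We also have $|\lambda-\eta|\ge c(|\lambda|+u')$, $\int|1-b|^2\lambda^{-2}=\pi\ell$ and $\int|b|^2=\pi/\ell$. Thus
\begin{align*}
\|A_+^{1/2}v-A_+^{-1/2}P_+f\|^2
&\le C|h(\eta)|^2\Bigl(\ell+\frac{1+tu'}{\ell u'}\Bigr)\\
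&\le CL^{-1/2}(1+s)^2(1+Lu')\mu(\eta)^2 .
\end{align*}
Pair this with $A_+^{-1/2}(\varphi_\xi\otimes\mathbf e)$ and use \eqref{eq:apriori}. Within the stated error, $\langle\varphi_\xi\otimes\mathbf e,A_+^{-1}(\varphi_\eta\otimes\mathbf e)\rangle$ equals
\[
\langle\varphi_\xi\otimes\mathbf e,v\rangle
=\langle\mathbf e,\widehat v(\overline\xi)\rangle
=b(\overline\xi)\,\frac{\overline{h(\xi)}h(\eta)}{i(\overline\xi-\eta)} .
\]
It remains to note that $|b(\overline\xi)-1|\le CL^{-1/2}Lu$ and $|\overline\xi-\eta|\ge c\sqrt{uu'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\rm(ii)]
Let $\gamma_0$ be the ray $\{u+i\kappa u:u>0\}$, which coincides with $\gamma$ for $u\le1$. Define $c^\circ$ on $\gamma_0$ by the formula in \eqref{eq:contour}, and let $d$ be a square root of $tc^\circ(\xi)/(1+\tau\xi)$. For $u\le1$ we have $(1+\tau\xi)/(1+tr(\xi))=1+O(u)$, so we can arrange that $d_t=d\,(1+O(u))$ there. Define $M_0$ on $L^2(\gamma_0)$ by
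\[
M_0(\xi,\eta):=(a-1)\,\overline{d(\xi)}\,
\frac{\overline{h(\xi)}h(\eta)}{i(\overline\xi-\eta)}\,d(\eta).
\]
Since $\langle\varphi_\xi,\varphi_\eta\rangle=1/(i(\overline\xi-\eta))$, the factorization in Lemma~\ref{lem:M} gives $\det(1-M_0M_0^\top)=\det(1-B^*B)$, where $B$ acts on $L^2(0,\infty)$ with kernel
\[
-\frac\tau{2\pi}\int_{\gamma_0}\frac{\xi h(\xi)^2}{1+\tau\xi}
e^{i\xi(L+x+x')}\dd\xi=\frac1\tau\,\beta\Bigl(\frac{L+x+x'}\tau\Bigr).
\]
The equality comes from rotating $\gamma_0$ to the imaginary axis. Thus $B$ is unitarily equivalent to $\mathcal B_s$.

Regard $M$ and $M_0$ as operators on $L^2(\gamma\cup\gamma_0)$, extended by zero. Where both variables have real part at most $1$, we apply Lemma~\ref{lem:gram} and \eqref{eq:int}. The remaining parts of both kernels have $\mathcal S_2$-norm $O(s(1+s)e^{-cL})$, because of the factor $e^{iL\xi}$ in $c^\circ$. This gives
\[
\|M_0\|_2\le Cs(1+s),\qquad\|M-M_0\|_2\le CL^{-1/4}s(1+s)^{3/2}.
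\]
By Lemmas~\ref{lem:M} and~\ref{lem:gap}, the operator
\[
(1-MM^\top)^{-1}=1+M^{1/2}(1-M^{1/2}M^\top M^{1/2})^{-1}M^{1/2}M^\top
\]
has norm at most $C(1+s)^5$. Consequently
\[
\frac{\det(1-\mathcal B_s^*\mathcal B_s)}{e^{-\mathcal R_{a,L}}}=\det(1+X),
\qquad X:=(1-MM^\top)^{-1}(MM^\top-M_0M_0^\top),
\]
with $\|X\|_1\le CL^{-1/4}s^2(1+s)^{15/2}$. For $s\le L^{1/50}$ this is at most $CL^{-1/20}\min\{1,s^2\}$. For $L\ge L_0$ the ratio is therefore positive, and taking logarithms proves the claim.
\end{proof}

\begin{lemma}\label{lem:F}
The function $\mathcal F$ is finite, positive, continuous and nondecreasing on $(0,\infty)$, and satisfies \eqref{eq:F0}.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $|\beta(x)|\le C/x^2$. So $s\mapsto\mathcal B_s$ is continuous in $\mathcal S_2$ and tends to zero as $s\to0$. The preceding proof, with $s$ fixed and $L$ large, shows that $\det(1-\mathcal B_s^*\mathcal B_s)$ never vanishes. By continuity, $\|\mathcal B_s\|<1$ for all $s$. For $s'<s$, the operator $\mathcal B_{s'}$ is $\mathcal B_s$ composed with a backward shift, so $\mathcal F$ is nondecreasing. Letting $L\to\infty$ with $s$ fixed in both parts of Theorem~\ref{thm:sharp} gives \eqref{eq:F0}, and positivity follows.
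\end{proof}

\section{Large tilts}\label{sec:large}

This section proves Theorem~\ref{thm:large} and completes the proof of Theorem~\ref{thm:main}. We use the inequality
\begin{equation}\label{eq:logdet}
0\le-\log\det(1-E)\le\Bigl(1+\log\frac1{1-\|E\|}\Bigr)\tr E,
\end{equation}
valid for positive $E\in\mathcal S_1$ with $\|E\|<1$. It follows from $(1-x)\log\frac1{1-x}\le x$.

\subsection{Two model determinants}

Define isometries from $L^2(0,\infty)$ into $L^2(\R)$ and $L^2(\mathbb H)$ by
\[
F_1g(x):=\frac1{\sqrt{2\pi}}\int_0^\infty e^{i\xi x}g(\xi)\dd\xi,\qquad
F_2g(z):=\frac1{\sqrt\pi}\int_0^\infty\sqrt\xi\,e^{i\xi z}g(\xi)\dd\xi .
\]
With $X_L(\xi):=\int_0^Le^{-i\xi x}\dd x$, the contractions $S_j:=F_j^*P_{[0,L]}F_j$ have kernels
\[
S_1(\xi,\eta)=\frac{X_L(\xi-\eta)}{2\pi},\qquad
S_2(\xi,\eta)=\frac{2\sqrt{\xi\eta}}{\xi+\eta}\,S_1(\xi,\eta).
\]
For bounded integrable $\phi\ge-1$, put
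\[
Z_j(\phi):=\det(1+P_{[0,L]}F_j\phi F_j^*P_{[0,L]}).
\]
This is nondecreasing in $\phi$.

We quote the following form of the Kac--Akhiezer formula from Widom \cite[Theorem~3]{Widom}. If $\psi\in L^1(\R)\cap W^{1,2}(\R)$ is real and $K$ is the scalar multiplier with symbol $e^\psi-1$, then as $L\to\infty$,
\begin{equation}\label{eq:widom}
\log Z(L)-\frac L{2\pi}\int\psi\to\int_0^\infty x|\check\psi(x)|^2\dd x
=\frac1{8\pi^2}\iint\frac{(\psi(\lambda)-\psi(\lambda'))^2}{(\lambda-\lambda')^2}
\dd\lambda\dd\lambda' .
\end{equation}

\begin{proposition}\label{prop:model}
Let $\psi$ be a real Lipschitz function on $(0,\infty)$ that vanishes near $0$, with $\psi,\psi'=O(e^{-\xi})$. For $j=1,2$ and $L>0$,
\begin{align*}
\log Z_j(e^\psi-1)&=\frac L{2\pi}\int_0^\infty\psi\dd\xi
+\frac j{4\pi^2}\int_0^\infty\psi^2\,\frac{\mathrm d\xi}\xi\\
&\quad+O\Bigl(\int_0^\infty\xi\,\psi'^2\dd\xi
+\frac{1+\sup|\psi|}L\int_0^\infty\psi'^2\dd\xi\Bigr),
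\end{align*}
with an absolute implied constant.
\end{proposition}

\begin{proof}
The multiplier $K=F_j(e^\psi-1)F_j^*$ is admissible, with $\Lambda(K)=\frac1{2\pi}\int\psi$. For $j=2$ its symbol is $e^{\psi(\xi)}-1$ times the projection onto the unit vector $\sqrt{2\xi}e^{-\xi y}\in L^2(0,\infty)$, whose $\xi$-derivative has norm $1/(2\xi)$. We estimate the last two terms of \eqref{eq:exact}.

\emph{Reduction to a Hankel operator.}
Put $U_\pm:=P_\pm F_j$ and $q:=1-e^{-\psi}$. Then
\[
H_L=-(1-U_+qU_+^*)^{-1/2}U_+qU_-^*(1-U_-qU_-^*)^{-1/2}.
\]
By polar decomposition, the nonzero singular values of $H_L$ depend only on $q$ and $U_\pm^*U_\pm$. Make the unitary change of variable $\lambda=\xi^j$. In both cases $U_-^*U_-$ acquires the kernel $\frac i{2\pi}(\lambda-\lambda'+i0)^{-1}$ on $(0,\infty)$; for $j=2$ this is because
\[
\frac{\sqrt{\xi\eta}}{\pi(\xi+\eta)}\int_{-\infty}^0e^{-i(\xi-\eta)x}\dd x
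=\frac i{2\pi}\,\frac{2\sqrt{\xi\eta}}{\xi^2-\eta^2+i0}.
\]
This is the kernel of the projection $\Pi$ of $L^2(\R)$ onto the Hardy space $H^2(\mathbb H)$. Similarly, $U_+^*U_+$ is the compression of $\overline\Theta\,\Pi^\perp\Theta$ to $(0,\infty)$, where
\[
\Theta(\lambda):=\exp(iL\lambda^{1/j})\in H^\infty(\mathbb H).
\]
We may therefore replace $U_-$ by $\Pi$ and $U_+$ by $\Pi^\perp\Theta$.

Let $\Psi(\lambda):=\psi(\lambda^{1/j})$ for $\lambda>0$, and $\Psi:=0$ otherwise. Let $f$ be the outer function with $|f|^2=e^\Psi$ on $\R$. Both $f$ and $1/f$ are bounded, and
\[
(\Pi e^{-\Psi}\Pi)^{-1}=f\Pi\overline f,\qquad
(\Pi^\perp e^{-\Psi}\Pi^\perp)^{-1}=\overline f\,\Pi^\perp f
\]
on the respective ranges. So $H_L$ has the same nonzero singular values as $\Pi^\perp f\Theta(1-e^{-\Psi})f\Pi$. Since $\Theta f^2\in H^\infty$, this operator is
\begin{equation}\label{eq:hankel}
-\Pi^\perp g\Pi,\qquad g:=\Theta f/\overline f .
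\end{equation}

\emph{The constant.}
When $L=0$, the operator \eqref{eq:hankel} is the one belonging to the scalar symbol $e^\Psi-1$. By \eqref{eq:exact}, $-\log D_0$ is thus the right side of \eqref{eq:widom} with $\Psi$ in place of $\psi$. Pairs $\lambda,\lambda'$ of opposite sign contribute
\[
\frac1{4\pi^2}\int_0^\infty\Psi^2\,\frac{\mathrm d\lambda}\lambda
=\frac j{4\pi^2}\int_0^\infty\psi^2\,\frac{\mathrm d\xi}\xi .
\]
With $\Phi(v):=\Psi(e^v)$, positive pairs contribute
\[
\frac1{8\pi^2}\iint\frac{(\Phi(v)-\Phi(v'))^2}{4\sinh^2\frac{v-v'}2}\dd v\dd v'
\le C\int\Phi'^2\dd v\le C\int_0^\infty\xi\,\psi'^2\dd\xi .
\]

\emph{The remainder.}
The formula for $g$ defines a bounded smooth function on $\mathbb H$, with $|\overline\partial g|=|\Theta|\,|f'/f|$. Consider $\log|f|^2$ as a function of $\xi=\lambda^{1/j}$. For $j=1$ it is the Poisson integral of the zero extension of $\psi$. For $j=2$ it is the Poisson integral of the odd extension, restricted to the first quadrant. In both cases $\frac{\mathrm d}{\mathrm d\xi}\log f$ extends to a function in $H^2(\mathbb H)$ with squared norm at most $\int\psi'^2$. Since $|\Theta|=e^{-L\operatorname{Im}\xi}$, conformal invariance gives
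\[
\int_{\mathbb H}|\overline\partial g|^2\dd A\le\frac1{2L}\int_0^\infty\psi'^2\dd\xi .
\]
Let $(e_n)$ be an orthonormal basis of $H^2(\mathbb H)$ consisting of rational functions. By Stokes' theorem, the matrix entries of $\Pi^\perp g\Pi$ are
\[
\int_\R g\,e_ne_{n'}\dd\lambda=2i\int_{\mathbb H}\overline\partial g\;e_ne_{n'}\dd A .
\]
The square of $\sum_ne_n(z)\overline{e_n(w)}=i/(2\pi(z-\overline w))$ is $K_{\mathbb H}(z,w)/(4\pi)$, and $K_{\mathbb H}$ is the kernel of the projection $F_2F_2^*$. Summing the squared moduli of the entries therefore gives
\[
\|H_L\|_2^2\le\frac1\pi\int_{\mathbb H}|\overline\partial g|^2\dd A
\le\frac1{2\pi L}\int_0^\infty\psi'^2\dd\xi .
\]
By \eqref{eq:gap}, $1-\|H_L\|^2\ge e^{-2\sup|\psi|}$. Now \eqref{eq:logdet} bounds $-\log D_L$ as required.
\end{proof}

\subsection{Comparison with the scalar model}

\begin{lemma}\label{lem:compare}
For $L\ge1$ and $\theta\ge1$, we have $\log\E e^{\theta N_a(L)}=\log Z_1(tr)+O(\theta^2)$.
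\end{lemma}

\begin{proof}
Define operators with values in $L^2(0,\infty)$ by
\[
Vf(\xi):=\frac1{\sqrt\pi}\int_{[0,L]\times[1,a]}e^{-i\xi\overline z}f(z)\dd A(z),
\qquad U:=\xi V,
\]
and by $V_1:=e^{-\xi}F_1^*P_{[0,L]}$, $U_1:=r(\xi)e^{\xi}F_1^*P_{[0,L]}$. All four are Hilbert--Schmidt. By Plancherel's theorem, their operator norms are bounded independently of $L$. The operators $V^*U=P_{[0,L]}K_aP_{[0,L]}$ and $V_1^*U_1$ are positive. So with $T:=UV^*$ and $W:=U_1V_1^*$,
\[
\E e^{\theta N_a(L)}=\det(1+tT),\qquad Z_1(tr)=\det(1+tW).
\]
Moreover $(1+tT)^{-1}=1-tU(1+tV^*U)^{-1}V^*$ has norm at most $Ct$, and the same holds for $W$.

The difference has kernel
\begin{align*}
(T-W)(\xi,\eta)&=\frac\xi\pi X_L(\xi-\eta)\int_1^a
\bigl(e^{-(\xi+\eta)y}-e^{-2\xi y+\xi-\eta}\bigr)\dd y\\
&=\bigl(1-e^{-iL(\xi-\eta)}\bigr)Q(\xi,\eta),
\end{align*}
where
\[
Q(\xi,\eta):=\frac\xi{\pi i}\int_1^a\!\int_1^ye^{-\xi(2y-v)-\eta v}\dd v\dd y .
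\]
Thus $T-W$ is $Q$ minus a unitary conjugate of $Q$. Insert the expansion
\[
e^{-\eta v}=\sum_{n\ge0}(a-v)^n\,\frac{\eta^ne^{-a\eta}}{n!}.
\]
The $L^2$-norm of $\eta^ne^{-a\eta}/n!$ is at most $a^{-n}$. So $Q$ is a sum of rank-one operators, the $n$th of which has norm $O((1-1/a)^n)$. It follows that the $n$th singular value of $T-W$ is at most $Ce^{-cn}$. By Weyl's inequality,
\[
\frac{\det(1+tT)}{\det(1+tW)}=\det\bigl(1+t(1+tW)^{-1}(T-W)\bigr)
\le\prod_{n\ge0}(1+Ct^2e^{-cn})\le e^{C\theta^2}.
\]
Exchanging $T$ and $W$ gives the reverse bound.
\end{proof}

\subsection{Completion of the uniform expansion}

For $\delta>0$, let $\chi_\delta$ be the continuous function equal to $0$ on $(0,\delta/2]$, equal to $1$ on $[\delta,\infty)$, and linear in between.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\psi:=\log(1+tr)$, $\delta:=\theta/L$ and $\psi_\delta:=\chi_\delta\psi$. We first remove the frequencies below $\delta$. Positive trace-class operators satisfy $\det(1+A+B)\le\det(1+A)\det(1+B)$. Together with monotonicity, this gives
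\[
Z_1(e^{\psi_\delta}-1)\le Z_1(tr)\le Z_1(e^{\psi_\delta}-1)\,Z_1(t\one_{(0,\delta)}).
\]
Let $U:=\one_{(0,\delta)}F_1^*P_{[0,L]}$, with kernel $(2\pi)^{-1/2}e^{-i\xi x}$ on $(0,\delta)\times(0,L)$. Let $Q_n$ be the projection of $L^2(0,\delta)$ onto polynomials of degree less than $n:=\lceil8\theta\rceil$. Since $|\xi x|\le\theta$, Taylor's formula gives $\|Q_n^\perp U\|_2^2\le\theta(\theta^n/n!)^2\le\theta e^{-16\theta}$. Splitting $U^*U=U^*Q_nU+U^*Q_n^\perp U$, we obtain
\[
\log Z_1(t\one_{(0,\delta)})\le n\theta+t\|Q_n^\perp U\|_2^2\le C\theta^2 .
\]
With Lemma~\ref{lem:compare}, this shows $\log\E e^{\theta N_a(L)}=\log Z_1(e^{\psi_\delta}-1)+O(\theta^2)$.

We have $0\le\psi\le\theta$ and $|\psi'|\le C\min\{te^{-2\xi},1+1/\xi\}$. Hence
\[
L\int|\psi-\psi_\delta|\le\theta^2,\qquad
\int\xi\,\psi_\delta'^2\le C\theta^2,\qquad\int\psi_\delta'^2\le C\theta L ,
\]
and Proposition~\ref{prop:model} gives
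\[
\log\E e^{\theta N_a(L)}=L\Lambda_a(\theta)
+\frac1{4\pi^2}\int_\delta^\infty\psi^2\,\frac{\mathrm d\xi}\xi+O(\theta^2).
\]
On the four intervals $(0,e^{-\theta})$, $(e^{-\theta},1)$, $(1,\theta)$ and $(\theta,\infty)$, the function $\psi$ is respectively
\[
O(e^\theta\xi),\qquad\theta+\log\xi+O(1),\qquad\theta+O(\xi),\qquad O(e^{\theta-2\xi}).
\]
Substituting $\xi=\theta e^{-v}$, we find
\[
\int_\delta^\infty\psi^2\,\frac{\mathrm d\xi}\xi
=\int_0^{\log L}\min\{\theta,(\theta+\log\theta-v)_+\}^2\dd v+O(\theta^2).
\]
Removing the truncation at $\theta$ changes the integral by $O(\theta\log^2\theta)$, and turns it into $4\pi^2\Gamma_L(\theta)$. The formula for $\mathcal C_a$ follows by letting $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $s\ge L^{1/50}$ and $L\ge L_0$. Then $\theta\asymp\log s$, and
\[
\theta+\log\theta-\log L=\log s+\log\log s+O(1).
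\]
By Theorem~\ref{thm:large},
\begin{equation}\label{eq:Rlarge}
\mathcal R_{a,L}(\theta)=\mathcal C_a(\theta)-\Gamma_L(\theta)+O(\theta^2)
=\frac{(\log s+\log\log s)^3}{12\pi^2}+O(\log^2s).
\end{equation}
Taking $L=s^{50}$ and comparing with Theorem~\ref{thm:sharp}(ii) proves \eqref{eq:Finf}. Then \eqref{eq:Finf} and \eqref{eq:Rlarge} give $\mathcal R_{a,L}/\mathcal F(s)=1+O(1/\log s)=1+O(1/\log L)$ in this range.

If $t\ge1$ and $s\le L^{1/50}$, use Theorem~\ref{thm:sharp}(ii) and the bound $\mathcal F(s)\ge c\min\{1,s^2\}$ from Lemma~\ref{lem:F}. If $|t|\le1$, use Theorem~\ref{thm:sharp}(i) and \eqref{eq:F0}. The last assertion holds because $\mathcal F(|s|)\to0$ exactly when $s\to0$.
\end{proof}

\section{Point probabilities}\label{sec:prob}

This section derives Theorem~\ref{thm:prob} by exponential tilting. Put $\mathcal L(\theta):=\log\E e^{\theta N_a(L)}$, and let $\PP_\theta$ be the tilted law, so that
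\begin{equation}\label{eq:tilt}
\PP\{N_a(L)=n\}=e^{\mathcal L(\theta)-n\theta}\,\PP_\theta\{N_a(L)=n\}.
\end{equation}
The count is a sum of independent Bernoulli variables \cite[Theorem~4.5.3]{HKPV}, and tilting preserves this property. Its tilted mean and variance are $\mathcal L'$ and $\mathcal L''$, and $|\mathcal L'''|\le\mathcal L''\le\mathcal L'$.

We use two classical facts about a sum $X$ of independent Bernoulli variables with variance $V>0$. Platonov's local limit theorem (see \cite{Pitman}) states that
\begin{equation}\label{eq:llt}
\sup_n\Bigl|\sqrt{2\pi V}\,\PP\{X=n\}-e^{-(n-\E X)^2/(2V)}\Bigr|\le\frac C{\sqrt V}
\end{equation}
with $C$ absolute. Darroch's theorem \cite{Darroch} implies that if $\E X$ is an integer, then it is a mode. Both facts pass to infinite sums by truncation; for the second, retilt the truncated sum to keep its mean fixed.

\begin{lemma}\label{lem:Lambda}
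For $\theta\ge0$, we have $|\Lambda_a'''|\le\Lambda_a''\asymp1$ and $\Lambda_a'(\theta)=\theta/(4\pi)+O(1)$. The $O(1)$ term tends to zero as $\theta\to\infty$. Also $\Lambda_a'(2)<1$.
\end{lemma}

\begin{proof}
We have $2\pi\Lambda_a'=\int p\dd\xi$, $2\pi\Lambda_a''=\int p(1-p)\dd\xi$ and $2\pi\Lambda_a'''=\int p(1-p)(1-2p)\dd\xi$, where
\[
\frac p{1-p}=e^{\theta-2\xi}q(\xi),\qquad q:=\frac{e^{2\xi}r}{1-r}\asymp\min\{\xi,1\}.
\]
For $\xi\ge1$ this gives $p(1-p)\asymp e^{-|\theta-2\xi|}$, which proves the first assertion. Replacing $q$ by $1$ changes $p$ by at most the integrable function $|\log q|$, and turns $\int p$ into $\frac12\log(1+e^\theta)$. The change tends to zero pointwise as $\theta\to\infty$, so dominated convergence applies. Finally, $p\le e^{\theta-2\xi}$, so $\Lambda_a'(2)\le e^2/(4\pi)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
By Lemma~\ref{lem:Lambda}, $\theta_n>2$ and $\theta_n=4\pi n/L+O(1)$, with an error that vanishes as $n/L\to\infty$. This gives the assertion about $s_n$. It also gives $s_n\le L^{1/50}$ in the range of (i), for large $L$.

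For (i), put $\Delta:=\mathcal L-L\Lambda_a$. Theorem~\ref{thm:large} gives $|\Delta|\le C\log^3L$ on $[\theta_n-1,\theta_n+2]$. On $[\theta_n-1,\theta_n+1]$, convexity gives $\mathcal L'(\theta)\le\mathcal L(\theta+1)-\mathcal L(\theta)\le CL\log L$, and hence $|\Delta'''|\le CL\log L$. Taylor's formula with steps $\pm L^{-1/3}$ now yields
\[
|\Delta'(\theta_n)|\le CL^{1/3}\log^3L,\qquad
|\Delta''(\theta_n)|\le CL^{2/3}\log^3L .
\]
Under $\PP_{\theta_n}$ the mean is thus $n+o(\sqrt L)$, and the variance is $(1+o(1))L\Lambda_a''(\theta_n)$. By \eqref{eq:tilt} and \eqref{eq:llt},
\begin{equation}\label{eq:saddle}
\PP\{N_a(L)=n\}=\frac{e^{-LJ_a(n/L)+\Delta(\theta_n)}}
{\sqrt{2\pi L\Lambda_a''(\theta_n)}}(1+o(1)).
\end{equation}
Theorem~\ref{thm:sharp}(ii) completes the proof of (i).

For (ii), note that $0\le\Gamma_L'(\theta)\le C\theta\min\{\theta,\log L\}$ for $\theta\ge1$. So $\Gamma_L(\theta_n)=\Gamma_L(4\pi n/L)+O(\theta_n^2)$. If $\theta_n\le\log L$, the claim follows from \eqref{eq:saddle} and Theorem~\ref{thm:large}.

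Suppose $\theta_n>\log L$. Theorem~\ref{thm:large} shows that $\mathcal L$ grows superlinearly, so there is a tilt with mean exactly $n$. Under that tilt, $n$ is a mode and the variance is at most $n$. By Chebyshev's inequality, $n$ has tilted probability at least $c/\sqrt n$. Since $\log n=O(\theta_n)$, \eqref{eq:tilt} gives
\[
\log\PP\{N_a(L)=n\}=\min_\theta\{\mathcal L(\theta)-n\theta\}+O(\theta_n).
\]
Put $\Xi:=-LJ_a(n/L)+\Gamma_L(\theta_n)$. The value at $\theta_n$ is $\Xi+O(\theta_n^2)$. For every $\theta\ge1$ and $L\ge L_0$, Theorem~\ref{thm:large}, Lemma~\ref{lem:Lambda} and the monotonicity of $\Gamma_L$ give
\begin{align*}
\mathcal L(\theta)-n\theta
&\ge\Xi+cL(\theta-\theta_n)^2-C\theta_n|\theta-\theta_n|\log L-C\theta^2\\
&\ge\Xi+\tfrac c2L(\theta-\theta_n)^2-C'\theta_n^2 .
\end{align*}
In particular, the value at $1$ exceeds the value at $\theta_n$. By convexity the minimum is attained in $[1,\infty)$, and so it equals $\Xi+O(\theta_n^2)$. The term $\frac12\log L$ is absorbed by the error in this range.
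\end{proof}

\section{Half-line windows and the void probability}\label{sec:void}

This section proves Theorem~\ref{thm:void}; we use its notation. The window $[0,L]\times[1,\infty)$ is a vertical translate of $[0,L]\times(0,\infty)$. Hence, as in \cite[Section~2]{AFH2},
\[
\E e^{\theta N_\infty(L)}=\det(1+tT)=Z_2(te^{-2\xi}),\qquad T:=e^{-\xi}S_2e^{-\xi}.
\]
The symbol $1+te^{-2\xi}$ now approaches $e^\theta$ at the origin, and this may be zero. We show that the frequencies below $\delta:=m/L$ can nevertheless be discarded.

\subsection{Removing low frequencies}

\begin{lemma}\label{lem:lower}
We have $1+tT\ge ce^{-m}$.
\end{lemma}

\begin{proof}
Since $1+tT=e^\theta+(1-e^\theta)(1-T)$, it suffices to prove $1-T\ge c/L$. For $f\in L^2(0,\infty)$,
\[
\mathcal E:=\langle f,(1-T)f\rangle
=\int_0^\infty(1-e^{-2\xi})|f|^2\dd\xi+\|(1-S_2)^{1/2}e^{-\xi}f\|^2 .
\]
Write $f=f_1+f_2$, where $f_1:=f\one_{(0,1/L)}$. The first term gives $\|f_2\|^2\le CL\mathcal E$. The compression of $S_2$ to $(0,1/L)$ has trace $1/(2\pi)$, so
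\[
c\|f_1\|\le\|(1-S_2)^{1/2}e^{-\xi}f_1\|\le\sqrt{\mathcal E}+\|f_2\| .
\]
Thus $\|f\|^2\le CL\mathcal E$.
\end{proof}

\begin{lemma}\label{lem:cut}
We have $\log Z_2(te^{-2\xi})=\log Z_2(te^{-2\xi}\one_{(\delta,\infty)})+O(m^2)$.
\end{lemma}

\begin{proof}
Write $T=(T_{ij})$ with respect to $L^2(0,\delta)\oplus L^2(\delta,\infty)$. Taking a Schur complement gives
\[
\det(1+tT)=\det(1+tT_{22})\det(1-E),\qquad E:=|t|T_{11}+Y^*Y,
\]
where $Y:=|t|(1+tT_{22})^{-1/2}T_{21}$. The first factor is $Z_2(te^{-2\xi}\one_{(\delta,\infty)})$. By Lemma~\ref{lem:lower}, $0\le E\le1-ce^{-m}$, so in particular $\|Y\|\le1$. In view of \eqref{eq:logdet} and $\tr T_{11}\le m/(2\pi)$, it remains to prove $\|Y\|_2^2\le Cm$.

For $\eta>\delta$, the function $\xi\mapsto X_L(\eta-\xi)/(\xi+\eta)$ is holomorphic on the disk $|\xi-\delta/2|\le\delta$. It is bounded there by $Cme^m/\eta^2$, because $|\xi+\eta|\ge\eta/2$ and $|X_L(\eta-\xi)|\le e^m\min\{L,2/|\eta-\xi|\}$. Its Taylor polynomial of degree $n-1$ at $\delta/2$ therefore approximates it on $(0,\delta)$ within $C2^{-n}me^m/\eta^2$.

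Let $Q_n$ be the projection of $L^2(0,\delta)$ onto the span of $\xi^{l+1/2}e^{-\xi}$, $0\le l<n$. Then
\[
\|T_{21}Q_n^\perp\|_2^2\le C4^{-n}m^2e^{2m}
\int_0^\delta\xi\dd\xi\int_\delta^\infty\frac{\mathrm d\eta}{\eta^3}
\le C4^{-n}m^2e^{2m}.
\]
Taking $n=\lceil3m\rceil$ and using Lemma~\ref{lem:lower} again,
\[
\|Y\|_2^2\le n+Ce^m\|T_{21}Q_n^\perp\|_2^2\le Cm .\qedhere
\]
\end{proof}

\subsection{Evaluation of the correction}

\begin{proof}[Proof of Theorem~\ref{thm:void}]
Put $\psi:=\log(1+te^{-2\xi})\le0$ and $\psi_\delta:=\chi_\delta\psi$. Since $\psi\le\psi_\delta\le\psi\one_{(\delta,\infty)}$, monotonicity and Lemma~\ref{lem:cut} give
\[
\log\E e^{\theta N_\infty(L)}=\log Z_2(e^{\psi_\delta}-1)+O(m^2).
\]
For $\xi\le1$ we have $e^\psi\asymp e^\theta+\xi$ and $|\psi'|\le C/(e^\theta+\xi)$. For $\xi\ge1$ we have $|\psi|+|\psi'|\le Ce^{-2\xi}$. It follows that $\sup|\psi_\delta|\le Cm$ and
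\[
L\int|\psi-\psi_\delta|\le Cm^2,\qquad
\int\xi\,\psi_\delta'^2\le Cm^2,\qquad\int\psi_\delta'^2\le CmL .
\]
Since $\frac1{2\pi}\int\psi=\Lambda_\infty(\theta)$, Proposition~\ref{prop:model} with $j=2$ yields
\[
\log\E e^{\theta N_\infty(L)}=L\Lambda_\infty(\theta)
+\frac1{2\pi^2}\int_\delta^1\psi^2\,\frac{\mathrm d\xi}\xi+O(m^2).
\]
For $\xi\le e^\theta$ we have $\psi=\theta+O(\xi e^{-\theta})$. For $\max\{\delta,e^\theta\}\le\xi\le1$ we have $\psi=\log\xi+O(1)$, and this interval has logarithmic length at most $m$. So, with $u:=\log(L/m)$,
\[
\int_\delta^1\psi^2\,\frac{\mathrm d\xi}\xi=\int_0^u\min\{m,v\}^2\dd v+O(m^2).
\]
The integral on the right equals
\[
m^2u-\tfrac23m^3+\tfrac13(m-u)_+^2(2m+u).
\]
Since $m-u\le\log m$, the last term is $O(m^2)$. This proves the expansion. For the void probability, take $\theta=-\infty$, so that $m=\log L$ and $\Lambda_\infty(-\infty)=-\pi/24$.
\end{proof}

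\begin{thebibliography}{99}

\bibitem{AFH1} Q. Ai, X. Fang and S. Hou, \emph{Hardy--Szeg\H{o} point processes: large deviations and strong Szeg\H{o} asymptotics}, arXiv:2608.17509.

\bibitem{AFH2} Q. Ai, X. Fang and S. Hou, \emph{Half-line Hardy--Szeg\H{o} point processes: Fisher--Hartwig asymptotics and sparse conditioning}, arXiv:2611.24656.

\bibitem{AGZ} Q. Ai, F. Guo and Q. Zhou, \emph{A functional central limit theorem for window counts of Hardy--Szeg\H{o} zeros}, arXiv:2609.06583.

\bibitem{BC} E. Basor and Y. Chen, \emph{A note on Wiener--Hopf determinants and the Borodin--Okounkov identity}, arXiv:math/0202062.

\bibitem{BW} E. Basor and H. Widom, \emph{On a Toeplitz determinant identity of Borodin and Okounkov}, Integral Equations Operator Theory \textbf{37} (2000), 397--401.

\bibitem{BO} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{37} (2000), 386--396.

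\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, \emph{The sine process under the influence of a varying potential}, arXiv:1807.11387.

\bibitem{Bo} A. B\"ottcher, \emph{Borodin--Okounkov and Szeg\H{o} for Toeplitz operators on model spaces}, arXiv:1307.0329.

\bibitem{BoW} A. B\"ottcher and H. Widom, \emph{Szeg\"o via Jacobi}, Linear Algebra Appl. \textbf{419} (2006), 656--667.

\bibitem{Chen} B. Chen, \emph{Endpoint and vanishing-density asymptotics for Hardy--Szeg\H{o} zero counts}, arXiv:2609.08991.

\bibitem{Darroch} J. N. Darroch, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. \textbf{35} (1964), 1317--1321.

\bibitem{FL} M. Fenzl and G. Lambert, \emph{Precise deviations for disk counting statistics of invariant determinantal processes}, Int. Math. Res. Not. (2022), 7420--7494.

\bibitem{GC} J. S. Geronimo and K. M. Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. \textbf{20} (1979), 299--310.

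\bibitem{HS} H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. \textbf{51} (1960), 107--138.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, Amer. Math. Soc., 2009.

\bibitem{Kr} M. Krishnapur, \emph{Overcrowding estimates for zeroes of planar and hyperbolic Gaussian analytic functions}, arXiv:math/0510588.

\bibitem{LS} A. Laptev and Yu. Safarov, \emph{Szeg\H{o} type limit theorems}, J. Funct. Anal. \textbf{138} (1996), 544--559.

\bibitem{MW} K. Mor Waknin, \emph{Overcrowding for zeros of hyperbolic Gaussian analytic functions}, arXiv:2209.05854.

\bibitem{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem{Pitman} J. Pitman, \emph{Probabilistic bounds on the coefficients of polynomials with only real zeros}, J. Combin. Theory Ser. A \textbf{77} (1997), 279--303.

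\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Widom} H. Widom, \emph{A trace formula for Wiener--Hopf operators}, J. Operator Theory \textbf{8} (1982), 279--298.

\bibitem{Zhou} Zhou, work of 2026 on precise count probabilities in bounded-height windows, as described in \cite[Section~1]{AFH2}.

\end{thebibliography}

\end{document}
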